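\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\aut}{Aut}
\newcommand{\U}{\mathbb U}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}

\title{NIP homogeneous structures are distal up to equality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that in an NIP structure homogeneous in a finite relational language, every failure of distality comes from an equality between elements of trivial strongly minimal sets. No rank assumption is made. It follows that such a structure is distal exactly when it has no infinite definable indiscernible set of imaginaries. As an application, we prove that a finitely homogeneous structure has the strong Erd\H os--Hajnal property if and only if it is NIP.
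\end{abstract}

\section{Introduction}

Call a structure \emph{finitely homogeneous} if it is homogeneous in a finite relational language. Lachlan \cite{La} showed that the stable ones are built from indiscernible sets, and that they can be interpreted in a dense linear order. Simon \cite{Si} proposed to extend this theory to NIP structures, which in this setting are those with polynomially many types over finite sets. He classified the primitive ones of rank 1, and Onshuus and Simon \cite{OS} went on to treat the rosy case. Both papers depend on a rank function, and trees have no such rank. Moreover, trees are not the only remaining examples: the limits of $D$-relations studied in \cite{ABM} are finitely homogeneous and NIP, but preserve none of the basic treelike relations.

In the absence of a classification, one would like to separate the stable part of such a structure from its purely unstable, or \emph{distal}, part. Simon conjectured that every finitely homogeneous NIP structure is interpretable in a distal finitely homogeneous one \cite[Conjecture 8.1(2)]{Si}. This is known in the rosy case, where the distal structure is obtained by ordering indiscernible sets \cite{OS}.

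The conjecture has a strong combinatorial consequence. A family of bipartite graphs has the \emph{strong Erd\H os--Hajnal property} if in each member one can find a fixed proportion of each side so that the two sets are completely joined or not joined at all. This holds for semialgebraic graphs \cite{APPRS} and, by Chernikov and Starchenko \cite{CS}, for all relations definable in a distal structure. It also holds for VC-minimal families \cite{Fu}. For NIP graphs in general one has homogeneous sets of polynomial size \cite{NSS}, but the strong property fails even in stable theories \cite{CS}. The higher-arity versions of distality in \cite{CW} give large homogeneous cylinder intersections, rather than products.

In this paper we identify the stable part of an arbitrary finitely homogeneous NIP structure, and we prove the strong Erd\H os--Hajnal property for the whole class. We neither prove nor refute Simon's conjecture itself. The last section shows that it cannot be proved by ordering the stable part, and that it would require distal structures of arbitrarily high transitivity.

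\subsection{Summary of results}

Our standing hypothesis is:

\smallskip
$(\star)$ $M$ is an infinite, finitely homogeneous NIP structure.

\begin{thm}\label{th:seh}
An infinite finitely homogeneous structure $M$ is NIP if and only if the following holds. For all $k,d$ there is $\delta>0$ such that, given finitely supported probability measures $\mu_1,\ldots,\mu_k$ on $M^d$, there are sets $A_i\subseteq M^d$ with $\mu_i(A_i)\geq\delta$ such that all tuples in $A_1\times\cdots\times A_k$ have the same type.
\end{thm}

\begin{thm}\label{th:distal}
If $M$ satisfies $(\star)$, the following are equivalent:
\begin{enumerate}
\item $M$ is not distal;
\item some infinite parameter-definable subset of $M^{eq}$ is an indiscernible set;
\item $M^{eq}$ has a non-algebraic generically stable type.
\end{enumerate}
\end{thm}

For dp-minimal theories, the equivalence of 1 and 3 is due to Simon \cite[Corollary 2.30]{distal}.

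Both theorems come from a description of how distality fails. Let $I=(a_{t,i})$ be an indiscernible sequence of tuples, indexed by $\Q\times\Z$ in the lexicographic order. We call $t$ the \emph{color} of $a_{t,i}$. A \emph{filler of color $t$} is a tuple $x$ such that inserting $x$ between $a_{t,0}$ and $a_{t,1}$ leaves the sequence indiscernible. The color is part of the data of the filler. A set of fillers of distinct colors is \emph{independent} if the sequence remains indiscernible when all of them are inserted. In a distal structure, every such set is independent.

\begin{thm}\label{th:main}
Let $M$ satisfy $(\star)$ and let $I$ be as above. There are
\begin{itemize}
\item a definable set $X$ of imaginaries, which is the union of a finite set and finitely many strongly minimal sets with trivial geometry,
\item an integer $n$ and, for each filler $x$, a set $P(x)\subseteq X\cap\acl(Ix)$ of size $n$,
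\end{itemize}
such that fillers $x_1,\ldots,x_k$ of distinct colors are independent if and only if $P(x_1),\ldots,P(x_k)$ are pairwise disjoint.
\end{thm}

\begin{ex}
Let $M$ be a dense order with an equivalence relation that has infinitely many classes, all dense. If the terms of $I$ are pairwise inequivalent points, then $P(x)$ consists of the class of $x$. If $M$ is the set of leaves of a dense tree with infinite branching, and the terms of $I$ lie in distinct cones at one node, then $P(x)$ consists of the cone of $x$ at that node.
\end{ex}

\subsection{Overview of the proof}

The idea is to treat independence of fillers as if it were forking independence in a stable theory. In Section \ref{sec:triv} we prove a triviality lemma: a minimal dependent configuration which is not a pair can be enlarged, and bounded arity does not allow that forever. The amplification follows the study of trivial forking by Poizat \cite{Go}, and the copies it needs are produced as in the strong base change lemma of \cite{distal}. It follows that independence is controlled by a definable graph on the fillers.

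By NIP, neighborhoods in this graph contain no large independent set. In Section \ref{sec:lines} we use independent sets of maximal size to cover the graph by canonical cliques, which we call lines. This is modeled on the construction of weight one types in stable theories \cite{Hy}. Each filler lies on the same finite number of lines, and lines are imaginaries.

In Section \ref{sec:proofs} we obtain Theorem \ref{th:seh} by coloring the lines at random, and we show that the lines lie in finitely many strongly minimal sets. Section \ref{sec:exp} concerns distal expansions.

\section{Preliminaries}

\subsection{Model theoretic terminology}

Until Section \ref{sec:exp}, $M$ satisfies $(\star)$ unless stated otherwise, and $r\geq2$ bounds the arities of its relations. We work in a monster model $\U$. Tuples are finite tuples from the home sort, and $\acl$ is computed in $\U^{eq}$. See \cite{guide} for background on NIP.

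By quantifier elimination, tuples with different types over a set are separated by one of finitely many atomic formulas, and this formula involves at most $r$ elements. In particular, there are only finitely many EM-types of indiscernible sequences of $\ell$-tuples. The same holds for sequences indiscernible over a tuple of a given length.

A sequence is an \emph{indiscernible set} if all its reorderings are indiscernible. We use the following results.

\begin{fact}[\cite{distal}, \cite{ACGZ}]\label{fact:distal}
An NIP theory is distal if and only if the following holds. Suppose that $I_1,I_2,I_3$ are dense without endpoints and that $I_1+(x)+I_2+I_3$ and $I_1+I_2+(y)+I_3$ are indiscernible. Then $I_1+(x)+I_2+(y)+I_3$ is indiscernible. A distal theory has no infinite indiscernible set of distinct imaginaries.
\end{fact}

\begin{fact}[{\cite[Chapter 2]{guide}}]\label{fact:gs}
In an NIP theory, a definable set meets an infinite indiscernible set in a finite or cofinite subset, so the latter has a global average type. An invariant type whose Morley sequences are indiscernible sets is called generically stable. Such a type is definable, and it is the average of each of its infinite Morley sequences.
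\end{fact}

\begin{fact}\label{fact:sm}
Let $Y\subseteq\U^{eq}$ be strongly minimal and definable over a finite set $A$. Then the quotient of $Y\setminus\acl(A)$ by interalgebraicity over $A$ is an indiscernible set.
\end{fact}

Indeed, by the classification of $\omega$-categorical strictly minimal sets \cite[Theorem 2.1]{CHL}, the only alternatives are affine and projective spaces over finite fields. These are excluded because a finitely homogeneous structure interprets no infinite group \cite{Mac}.

\subsection{A bound on weight}

\begin{lemma}\label{lem:switch}
For each $\ell$ there is a bound on the integers $N$ for which one can find a set $A\subseteq\U$ and tuples $z$ and $y_p,y'_p$ $(p\leq N)$, all of length at most $\ell$, such that:
\begin{enumerate}
\item the $2^N$ sequences obtained by choosing $y_p$ or $y'_p$ for each $p$ have the same type over $A$;
\item $y_p\not\equiv_{Az}y'_p$ for each $p$.
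\end{enumerate}
\end{lemma}
\begin{proof}
For each $p$, choose an atomic or negated atomic formula $\phi_p$ and a tuple $c_p$ from $A$ with $\phi_p(z,y_p,c_p)\wedge\neg\phi_p(z,y'_p,c_p)$. Keeping a fixed proportion of the indices, we may assume that all $\phi_p$ equal one formula $\phi$. Let $Q$ be a set of indices. By 1, some automorphism over $A$ sends $y'_p$ to $y_p$ for $p\in Q$ and fixes the other $y_p$. The image of $z$ satisfies $\phi(\cdot,y_p,c_p)$ exactly when $p\notin Q$. Now NIP bounds the number of indices.
\end{proof}

\section{Triviality}\label{sec:triv}

\begin{lemma}\label{lem:triv}
Let $k\geq2$ and let $z$ be a tuple. For $i\leq k$, let $K_i=J_i+(y_i)+J'_i$ be a sequence of tuples, with $J_i$ and $J'_i$ infinite. Assume that:
\begin{itemize}
\item[(a)] $K_1,\ldots,K_k$ are mutually indiscernible;
\item[(b)] for each $j$, they are mutually indiscernible over $z$ once $y_j$ is deleted.
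\end{itemize}
Then $(y_1,\ldots,y_k)\equiv_z(y'_1,\ldots,y'_k)$ for any $y'_i\in J_i$.
\end{lemma}
\begin{proof}
By (b), replacing a single $y_j$ by $y'_j$ already gives the type of $(y'_1,\ldots,y'_k)$ over $z$. So in a counterexample, an atomic formula separating the two tuples involves every $y_j$, and $k\leq r$. Take a counterexample with $k$ maximal. By compactness, we may assume that each $J_i+J'_i$ is indexed by $\Q$ and that $y_i$ sits at an irrational cut. Let $\mathbf K$ be the family of the $k$ sequences $J_i+J'_i$.

An \emph{insert} is a tuple placed at an irrational cut of one of these sequences. Sets of inserts will always use distinct cuts. Such a set $S$ is \emph{good} if the sequences are mutually indiscernible after inserting $S$, and \emph{$z$-good} if they are so over $z$. If a finite $S$ is not good, there is a tuple $c$ from $\mathbf K$ such that $(S,c)$ has the \emph{wrong type}: its type changes when the inserts are replaced by terms of $\mathbf K$ close to their cuts.

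A \emph{copy} is a good set $Y$, with one insert in each sequence, such that $Y\equiv_z(y_1,\ldots,y_k)$ and all proper subsets of $Y$ are $z$-good.

\smallskip
\underline{Claim}: For any finite set $N$ of inserts, there is a copy $Y$ at new cuts such that $S\cup Y_0$ is good for all good $S\subseteq N$ and all $Y_0\subsetneq Y$.

\emph{Proof}: Suppose not. We construct sets $Y_1,Y_2,\ldots$ of fewer than $k$ inserts, at new cuts, such that each $Y_1\cup\cdots\cup Y_m$ is $z$-good and, for each $m$, there is a good $S_m\subseteq N$ with $S_m\cup Y_m$ not good.

Given $Y_1,\ldots,Y_m$, insert them in $\mathbf K$. The resulting sequences have order type $\Q$ and are mutually indiscernible over $z$. Hence any choice of order isomorphisms from the old sequences to the new ones extends to an automorphism over $z$. This gives a copy relative to the enlarged family, at new cuts. It is also a copy relative to $\mathbf K$, so by assumption there are a proper subset $Y_{m+1}$ of it and a good $S_{m+1}\subseteq N$ whose union is not good. By construction $Y_1\cup\cdots\cup Y_{m+1}$ is $z$-good.

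Pass to a subsequence on which $S_m$ is a constant $S$, and choose $c_m$ so that $(S,Y_m,c_m)$ has the wrong type. Consider any finite number of indices $m$. Let $A$ be the union of their $c_m$, and let $Y'_m$ consist of terms of $\mathbf K$ very close to the cuts of $Y_m$. The pairs $(Y_m,Y'_m)$ satisfy condition 1 of Lemma \ref{lem:switch}, since the union of the $Y_m$ is good. As $S$ is good, $Y_m\not\equiv_{AS}Y'_m$. This contradicts that lemma, and the claim is proved.

\smallskip
Choose copies $Y^1,Y^2,\ldots$ by applying the claim at step $j$ to $N=\bigcup_{i<j}Y^i$. Say that $i<j$ \emph{clash} if $Y^j\cup\{y\}$ is not good for some $y\in Y^i$. Since $k\geq2$, the claim shows that any set with at most one insert from each copy is good. So Lemma \ref{lem:switch}, applied as above with $Y^j$ in place of $S$, bounds the number of $i<j$ that clash with $j$, independently of $j$. By Ramsey's theorem we may assume that there are no clashes.

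Each $Y^j$ differs over $z$ from a tuple of nearby terms of $\mathbf K$. So by Lemma \ref{lem:switch} again, $\bigcup_jY^j$ is not good. Let $B$ be a minimal subset which is not good, and let $Y^j$ be the last copy that it meets. The claim gives $Y^j\subseteq B$. Since $Y^j$ is good and there are no clashes, $|B|\geq k+2$.

Choose $c$ such that $(B,c)$ has the wrong type, and pick $b\in B$. Around each other member of $B$, take an interval of its sequence which avoids $c$. Make these intervals pairwise disjoint and away from the cut of $b$, and insert in each the corresponding member of $B$. As all proper subsets of $B$ are good, these $|B|-1$ sequences satisfy (a), and they satisfy (b) over $(b,c)$. The conclusion fails for them, because $\{b\}$ is good and $(B,c)$ has the wrong type. This contradicts the maximality of $k$.
\end{proof}

\begin{cor}\label{cor:triv}
For each $\ell$ there is $m$ such that Lemma \ref{lem:triv} holds for sequences of tuples of length at most $\ell$, assuming only that the $J_i$ and $J'_i$ have at least $m$ terms.
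\end{cor}
\begin{proof}
In a counterexample, $k\leq r$ and only $r$ entries of $z$ matter. Apply compactness.
\end{proof}

\section{Lines}\label{sec:lines}

Fix an indiscernible sequence $I=(a_{t,i})$ of $\ell$-tuples, indexed by $\Q\times\Z$. For fillers $x,y$ of distinct colors, write $x\perp y$ if $\{x,y\}$ is independent. Otherwise write $x\sim y$, and say that $x$ and $y$ are \emph{adjacent}, or \emph{neighbors}. Neither relation holds between fillers of the same color. A finite sequence of $\ell$-tuples has the \emph{right type} if it has the type of an increasing subsequence of $I$.

Let $\Gamma$ be the group of pairs $(\gamma,g)\in\aut(\U)\times\aut(\Q,<)$ with $\gamma(a_{t,i})=a_{g(t),i}$ for all $t,i$. It acts on fillers and preserves $\perp$ and $\sim$. Indiscernibility and compactness give:

\smallskip
$(\triangle)$ A finite independent set can be enlarged by a filler of any new color. If $Y,Y'$ are finite independent sets and $g$ maps the colors of $Y$ onto those of $Y'$, then some $(\gamma,g)\in\Gamma$ maps $Y$ onto $Y'$.

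\subsection{The dependence graph}

Let $m$ be given by Corollary \ref{cor:triv} for tuples of length $r\ell$, and put $R=(r+1)(rm+1)$. The \emph{window} of a filler $x$ of color $t$ is
\[\hat x=(a_{t,1-R},\ldots,a_{t,0},x,a_{t,1},\ldots,a_{t,R}).\]

\begin{lemma}\label{lem:graph}
\begin{enumerate}
\item If the color of $x$ is less than that of $y$, then $x\perp y$ if and only if $\hat x\hat y$ has the right type.
\item A set of fillers which are pairwise $\perp$ is independent.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\{x_1,\ldots,x_k\}$ be a minimal dependent set, listed by increasing color. Then $k\geq2$. We must rule out two cases: $k\geq3$, and $k=2$ with $\hat x_1\hat x_2$ of the right type.

Insert all the $x_i$ in $I$. Some subsequence $s$ with at most $r$ terms does not have the right type. By minimality it contains every $x_i$. On each side of $x_i$, its window contains a run of $rm$ consecutive terms that are not in $s$. Let $y_i$ be the part of $s$ lying between these two runs. From each run, form $m$ successive blocks with as many terms as $y_i$. This gives a sequence $K_i=J_i+(y_i)+J'_i$.

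If $k=2$, consider $K_1,K_2$, and let $z$ be the rest of $s$. Condition (a) holds because $\hat x_1\hat x_2$ has the right type. If $k\geq3$, consider $K_1,\ldots,K_{k-1}$, and let $z$ be the rest of $s$, including $y_k$. Condition (a) holds because $\{x_1,\ldots,x_{k-1}\}$ is independent. In both cases (b) follows from minimality.

By Corollary \ref{cor:triv}, the type of $s$ is unchanged when these $y_i$ are replaced by blocks from the $J_i$. The result is a subsequence of $I$ with at most one filler inserted, so it has the right type. This is a contradiction.
\end{proof}

The independent sets of neighbors of a filler $x$ have bounded size. Indeed, given such a set $\{y_p\}$, apply Lemma \ref{lem:switch} with $z=\hat x$ and $A=\emptyset$, pairing $\hat y_p$ with $2R+1$ consecutive terms of $I$ of the same color. Let $n$ be the maximal size. By $(\triangle)$, it does not depend on $x$. If $n=0$, then all sets of fillers of distinct colors are independent, and we put $P(x)=\emptyset$. For the rest of this section we assume $n\geq1$.

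\subsection{Sunflowers}

\begin{defi}
A \emph{sunflower} consists of a filler $u$, its \emph{center}, and a sequence of \emph{petals} $(x_j,U_j)$, where $x_j$ is a filler and $U_j$ is a set of $n-1$ fillers, such that:
\begin{itemize}
\item the colors of all these fillers are distinct and form a bounded subset of $\Q$;
\item $\{u\}\cup\bigcup_jU_j$ is independent;
\item $x_j$ is adjacent to $u$, to the members of $U_j$, and to $x_k$ for all $k\neq j$;
\item $x_j\perp v$ for all $v\in U_k$ with $k\neq j$.
\end{itemize}
\end{defi}

\begin{lemma}\label{lem:sunflower}
Let $Y$ be an independent set of $n$ neighbors of $x$, and let $u\in Y$. Then there is an infinite sunflower with center $u$ and first petal $(x,Y\setminus\{u\})$.
\end{lemma}
\begin{proof}
Put $U=Y\setminus\{u\}$. Choose $g_1,g_2,\ldots\in\aut(\Q,<)$ which fix the color of $u$ and send the colors of $U\cup\{x\}$ to pairwise disjoint subsets of a bounded interval. By $(\triangle)$, there are $(\gamma_j,g_j)\in\Gamma$ fixing $u$ such that $u$ and the sets $U_j=\gamma_j(U)$ together form an independent set. Put $x_j=\gamma_j(x)$.

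Each $x_j$ has at most $n$ neighbors in $\bigcup_kU_k$. So by Ramsey's theorem we may pass to an infinite subsequence satisfying the last condition of the definition. All the $x_j$ are neighbors of $u$, so no $n+1$ of them are pairwise $\perp$. By Ramsey's theorem again, we may assume that they are pairwise adjacent. Finally, apply the inverse of the first remaining $\gamma_j$.
\end{proof}

The \emph{line} of an infinite sunflower is the set
\[\Lambda=\{z: z\text{ is a filler and }z\sim x_j\text{ for all but finitely many }j\}.\]
It contains $u$ and every $x_j$, and no member of any $U_j$.

\begin{lemma}\label{lem:lines}
Let $\Lambda$ be the line of a sunflower as above.
\begin{enumerate}
\item If $z\notin\Lambda$, then $z\perp x_j$ for all but finitely many $j$.
\item Any two members of $\Lambda$ of distinct colors are adjacent.
\item Any other line contains only finitely many of the $x_j$.
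\end{enumerate}
\end{lemma}
\begin{proof}
Say that $j$ is \emph{clear} for $z$ if $z\perp v$ for all $v\in U_j$. All but finitely many $j$ are clear for a given $z$. Suppose that $z,z'$ are neighbors of $x_j$ of distinct colors and that $j$ is clear for both. Then $z\sim z'$, since otherwise $U_j\cup\{z,z'\}$ would be an independent set of $n+1$ neighbors of $x_j$. This proves 2. Taking $z'=x_k$, it also shows that if $z\sim x_j$ for one clear $j$, then $z\in\Lambda$. This proves 1.

If a line $\Lambda'$ contains infinitely many $x_j$, then $\Lambda'\subseteq\Lambda$ by 1 and 2. So $\Lambda$ contains all the $x'_j$ of a sunflower for $\Lambda'$, and the same argument gives $\Lambda\subseteq\Lambda'$.
\end{proof}

\begin{lemma}\label{lem:generic}
Let $\Lambda_1,\ldots,\Lambda_k$ be distinct lines, each given with a sunflower, and let $N$ be a finite set of fillers lying on none of them. Then there are independent $y_1\in\Lambda_1,\ldots,y_k\in\Lambda_k$, each $\perp$ to all members of $N$. We can take them from the given sunflowers, with colors outside any given finite set.
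\end{lemma}
\begin{proof}
Choose the $y_i$ one at a time, with $y_i$ on none of the other lines. By Lemma \ref{lem:lines}, at step $i$ all but finitely many of the $x_j$ in the sunflower of $\Lambda_i$ will do.
\end{proof}

Let $P(x)$ be the set of lines that contain the filler $x$.

\begin{prop}\label{prop:lines}
Each $P(x)$ has exactly $n$ elements. Two fillers $x,z$ of distinct colors are adjacent if and only if $P(x)\cap P(z)\neq\emptyset$.
\end{prop}
\begin{proof}
By Lemma \ref{lem:generic}, $k$ lines through $x$ give $k$ independent neighbors of $x$. So $|P(x)|\leq n$. Let $Y$ be an independent set of $n$ neighbors of $x$. For each $u\in Y$, Lemma \ref{lem:sunflower} gives a line through $x$ which meets $Y$ in $u$ alone. So $|P(x)|=n$.

Fillers of distinct colors on a common line are adjacent. Conversely, suppose that $z\sim x$ lies on no line through $x$. Apply Lemma \ref{lem:generic} to these $n$ lines with $N=\{z\}$, avoiding the color of $x$. We obtain $n+1$ independent neighbors of $x$, which is impossible.
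\end{proof}

\subsection{Lines are imaginaries}

\begin{lemma}\label{lem:slide}
For every line $\Lambda$ and every $g\in\aut(\Q,<)$, some $(\gamma,g)\in\Gamma$ fixes $\Lambda$.
\end{lemma}
\begin{proof}
The $g$ with this property form a subgroup $H$. Let $x\in\Lambda$ have color $t$, and let $g$ fix $t$. By $(\triangle)$, some $(\gamma,g)$ fixes $x$, and so permutes $P(x)$. Hence $g^{n!}\in H$. The group $\aut(\Q,<)$ is divisible \cite{Ho}, and the stabilizer of $t$ is a product of two copies of it. So $H$ contains this stabilizer. Since $\Lambda$ has members of two different colors, $H$ contains two point stabilizers. It is therefore transitive on $\Q$, and so is the whole group.
\end{proof}

In particular, every line has a sunflower whose colors lie in any prescribed interval.

\begin{prop}\label{prop:imag}
The lines can be identified with the elements of a set $\mathcal L\subseteq\U^{eq}$ which is type-definable over $I$. There is a finite set $C_0$ of colors such that the identification commutes with all $(\gamma,g)\in\Gamma$ for which $g$ fixes $C_0$ pointwise.
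\end{prop}
\begin{proof}
A \emph{code} is a sunflower $s$ with $n+1$ petals. The $n$ members of $U_j\cup\{u\}$ lie on distinct lines through $x_j$, so exactly one line through $x_j$ misses $U_j$. For $k\neq j$, a line through both $x_j$ and $x_k$ misses $U_j$ and $U_k$. It follows that one line $\Lambda(s)$ contains all the $x_j$, and that no other line contains two of them. Hence a filler which is not on $\Lambda(s)$ is adjacent to at most $n$ of the $x_j$. So if $s,s'$ are codes with disjoint sets of colors, then $\Lambda(s)=\Lambda(s')$ is equivalent to the relation
\[\rho(s,s'):\quad x_j\sim x'_k\text{ for all }j,k.\]

Fix disjoint sets $C,C'$ of $n(n+1)+1$ colors each. Let $S$ and $S'$ be the sets of codes with colors $C$ and $C'$. By Lemma \ref{lem:slide}, every line has a code in $S$ and a code in $S'$. Write a code as the tuple of windows of its fillers. This tuple determines the colors, since $I$ is not constant. By Lemma \ref{lem:graph}, the sets $S,S'$ are type-definable over $I$, and $\rho$ is relatively definable on $S\times S'$. For $s_1,s_2\in S$ we have
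\begin{align*}
\Lambda(s_1)=\Lambda(s_2)&\iff(\exists s'\in S')\ \rho(s_1,s')\wedge\rho(s_2,s'),\\
\Lambda(s_1)\neq\Lambda(s_2)&\iff(\exists s'\in S')\ \rho(s_1,s')\wedge\neg\rho(s_2,s').
\end{align*}
Both conditions are type-definable over $I$. By compactness, the first is the restriction to $S$ of an equivalence relation $E$ on a superset of $S$, with both $E$ and this superset definable over a finite $I_0\subseteq I$. Let $\mathcal L$ be the set of $E$-classes of members of $S$, and let $C_0$ consist of $C$ and the colors of $I_0$.
\end{proof}

Thus $P(x)$ is a finite set of imaginaries, invariant under $\aut(\U/Ix)$. It is therefore definable over $Ix$ and contained in $\acl(Ix)$. All fillers of a given color have the same type over $I$, so a single formula over $I$ defines $P(x)$ for all of them.

\section{Proofs of the main theorems}\label{sec:proofs}

\subsection{The strong Erd\H os--Hajnal property}

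\begin{proof}[Proof of Theorem \ref{th:seh}]
If $M$ has the independence property, some formula induces every finite bipartite graph, and random bipartite graphs show that no $\delta$ exists.

Assume $(\star)$ and put $\ell=kd$. Let $\tau$ be one of the finitely many EM-types of indiscernible sequences of $\ell$-tuples. Take $I$ of type $\tau$, with its integer $n_\tau$, and colors $t_1<\cdots<t_k$. Let $\theta_i(w,y)$ be a formula over $I$ that defines $P(y)$ for fillers $y$ of color $t_i$. Write $\Theta_i(y)$ for its set of solutions in $w$. By Lemma \ref{lem:graph} and Proposition \ref{prop:lines}, any fillers $y_1,\ldots,y_k$ of these colors satisfy:
\begin{itemize}
\item[(i)] $|\Theta_i(y_i)|=n_\tau$;
\item[(ii)] if $\hat y_1\cdots\hat y_k$ has the right type, then the $\Theta_i(y_i)$ are pairwise disjoint;
\item[(iii)] if the $\Theta_i(y_i)$ are pairwise disjoint, then $(y_1,\ldots,y_k)$ has the right type.
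\end{itemize}
These statements are first-order over $I$. For a finite subsequence $Z$ of $I$, say that $y$ \emph{fits $Z$ at $i$} if inserting $y$ at the position of a filler of color $t_i$ gives a sequence of the right type. By compactness there is a finite $Z_\tau$, containing the terms of the $k$ windows and the parameters of the $\theta_i$, such that (i)--(iii) hold whenever each $y_i$ fits $Z_\tau$ at $i$.

Let $h=k+\max_\tau|Z_\tau|$ and $n=\max_\tau n_\tau$. By Ramsey's theorem and compactness, there is $H$ such that any sequence of $H$ tuples of length $\ell$ has a subsequence of length $h$ with one of the types $\tau$. Let $T$ be the number of these types, and put $c=\bigl(T\binom Hh\bigr)^{-1}$. These constants depend only on $M$, $k$ and $d$.

Now let $\mu=\mu_1\times\cdots\times\mu_k$, a measure on $\ell$-tuples. By the union bound there is $\tau$ such that $h$ independent samples from $\mu$ form a sequence of type $\tau$ with probability at least $c$. The same is then true of $|Z_\tau|+k$ samples. By averaging, we can fix the samples in the positions of $Z_\tau$ so that the set $G$ of tuples $(y_1,\ldots,y_k)$ which complete them to a sequence of type $\tau$ has $\mu^k(G)\geq c$. After moving $I$ by an automorphism, we may assume that the fixed samples are $Z_\tau$ itself.

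Assign to each relevant imaginary a label in $\{1,\ldots,k\}$, uniformly and independently. Let $B_i$ be the set of $y$ in the support of $\mu$ that fit $Z_\tau$ at $i$ and for which all members of $\Theta_i(y)$ have label $i$. By (i) and (ii), each member of $G$ lies in $B_1\times\cdots\times B_k$ with probability at least $k^{-kn}$. So for some labeling, $\mu^k(B_1\times\cdots\times B_k)\geq\delta$, where $\delta=ck^{-kn}$. In particular $\mu(B_i)\geq\delta$ for each $i$.

If $y_i\in B_i$ for each $i$, the sets $\Theta_i(y_i)$ have different labels and hence are disjoint. By (iii), all tuples in $B_1\times\cdots\times B_k$ have the same type. Take $A_i$ to be the projection of $B_i$ to the $i$-th factor $M^d$.
\end{proof}

We deduce a regularity lemma with fully homogeneous cells, of the kind proved for distal structures in \cite{CS}. We do not claim that the parts are definable.

\begin{cor}
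Assume $(\star)$. For all $k,d$ and $\epsilon>0$ there is $K$ with the following property. Given $\mu_1,\ldots,\mu_k$ as in Theorem \ref{th:seh}, their supports can be partitioned into at most $K$ parts each, so that the products of parts containing more than one type have total measure at most $\epsilon$.
\end{cor}
\begin{proof}
Start with the product of the supports. In each round, apply Theorem \ref{th:seh} to every box that contains more than one type, using the normalized restrictions of the measures. This splits the box into $2^k$ boxes. One of them contains a single type and has relative measure at least $\delta^k$. Stop after $j$ rounds, where $(1-\delta^k)^j\leq\epsilon$, and take common refinements of the sides.
\end{proof}

\subsection{Strongly minimal sets}

We return to a fixed $I$ with $n\geq1$.

\begin{lemma}\label{lem:finite}
At most $n$ non-algebraic global types extend the partial type $\mathcal L$.
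\end{lemma}
\begin{proof}
It suffices to show that for any tuple $z$, all but finitely many lines have one of $n$ types over $z$.

Fix a color $t_0\notin C_0$ and a formula over $I$ that defines $P(x)$ for fillers $x$ of that color. Let $x^+$ be the increasing sequence made of $x$ and the parameters of color $t_0$, and let $c$ list the other parameters. Shifting the color, we define $x^+$ for all fillers. By Proposition \ref{prop:imag}, the same formula defines $P(x)$ from $(x^+,c)$ whenever the color of $x$ is in a small interval around $t_0$.

Let $a_t^+=(a_{t,1},\ldots,a_{t,e})$, where $e$ is the number of terms of $x^+$. By NIP, there is a subinterval $D$ on which the type of $a_t^+$ over $zc$ is constant. Call a filler $x$ with color in $D$ \emph{generic} if $x^+$ has this type. The lines through generic fillers have at most $n$ types over $z$. On the other hand, by Lemmas \ref{lem:generic} and \ref{lem:slide}, any $N$ distinct lines contain $N$ independent fillers, one on each, with colors in $D$. Lemma \ref{lem:switch}, applied to the pairs $(x^+,a_t^+)$, bounds the number of those that are not generic. So only finitely many lines contain no generic filler.
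\end{proof}

\begin{lemma}\label{lem:minimal}
Let $p$ be a non-algebraic global type in an imaginary sort. Assume that for some small model $B$, it is the only non-algebraic global extension of $p|B$. Then $p$ contains a strongly minimal formula.
\end{lemma}
\begin{proof}
The type $p$ is $B$-invariant. As for strongly minimal sets, algebraic closure over $B$ satisfies exchange on the realizations of $p|B$, and algebraically independent sequences are Morley sequences. So $p$ is generically stable, and Fact \ref{fact:gs} applies.

Take a Morley sequence $(e_i)_{i\in\Q}$ over $B$ which is the image of an indiscernible sequence $(\tilde e_i)$ of real tuples. Let $w$ be in the sort of $p$, with a real representative $\tilde w$. There are finitely many EM-types of sequences indiscernible over a tuple of this length. So there is $m$, independent of $w$, with the following property: if $(\tilde e_i)$ is indiscernible over $\tilde w$ on an interval $D$, and $w$ realizes the restriction of $p$ to $m$ of the $e_i$ with $i\in D$, then $w\models p|\{e_i:i\in D\}$. Also, by Lemma \ref{lem:switch} applied to increasing $r$-tuples of terms, there is $N$ independent of $w$ such that among any $N$ disjoint intervals, one is indiscernible over $\tilde w$.

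Let $J_0$ consist of $m$ of the $e_i$ from each of $N$ disjoint intervals. Let $W$ be the set of realizations of $p|J_0$, which is definable by $\omega$-categoricity. Each $w\in W$ realizes the restriction of $p$ to some infinite subset $J_w$ of the sequence $(e_i)$.

\smallskip
\underline{Claim}: For any finite $F\subseteq W$ and any $\chi\in p$, there is an automorphism $\sigma$ with $\sigma(p)=p$ such that all members of $\sigma(F)$ satisfy $\chi$.

\emph{Proof}: Let $J$ be a countably infinite Morley sequence of $p$ over $B$, $F$ and all the $e_i$. Let $w\in F$. Since $p$ is the average of $J_w$, in a formula satisfied by $w$ and finitely many terms of $J$ we can replace these terms, starting from the last, by distinct members of $J_w$. It follows that $w\models p|J$.

Suppose that the claim fails. We construct distinct $b_1,b_2,\ldots$, none satisfying $\chi$, such that $J\cup\{b_1,b_2,\ldots\}$ is an indiscernible set. Given $b_1,\ldots,b_j$, let $\sigma$ be an automorphism that maps $J$ onto $J\cup\{b_1,\ldots,b_j\}$. Both sets have average $p$, so $\sigma(p)=p$. All members of $\sigma(F)$ realize the restriction of $p$ to the larger set, and by assumption one of them fails $\chi$. Take it as $b_{j+1}$. In the end $\chi$ divides an indiscernible set into two infinite parts, contradicting NIP. This proves the claim.

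\smallskip
Let $\psi(x,y)$ be a formula. The set of $b$ with $\psi(x,b)\notin p$ is definable over $B$. For such $b$, only finitely many realizations of $p|B$ satisfy $\psi(x,b)$. By compactness there are $\chi\in p|B$ and $K$ such that $\chi(x)\wedge\psi(x,b)$ has at most $K$ solutions for all such $b$. If one of these $\psi(x,b)$ had $K+1$ solutions in $W$, the claim would contradict this bound for $\sigma(b)$. So every definable subset of $W$ which is not in $p$ is finite, and $W$ is strongly minimal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
We may assume $n\geq1$. Choose a small model $B\supseteq I$ over which the types of Lemma \ref{lem:finite} have distinct restrictions. Lemma \ref{lem:minimal} applies to each of them and gives finitely many strongly minimal sets. Their union contains all but finitely many elements of $\mathcal L$, since no non-algebraic type extends what is left. Let $X$ be this union together with the remaining elements. The geometries are trivial by Fact \ref{fact:sm}. The criterion for independence follows from Lemma \ref{lem:graph} and Proposition \ref{prop:lines}.
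\end{proof}

\begin{proof}[Proof of Theorem \ref{th:distal}]
The implication from 2 to 3 follows from Fact \ref{fact:gs}, and the implication from 3 to 1 from Fact \ref{fact:distal}.

Assume 1, and take $I_1,I_2,I_3,x,y$ that violate the condition in Fact \ref{fact:distal}. The violation involves finitely many terms. By density, there is a subsequence $I$ indexed by $\Q\times\Z$ which contains these terms and for which $x$ and $y$ are fillers of distinct colors. Then $x\sim y$, so $n\geq1$. An infinite independent set of fillers shows that the set $X$ of Theorem \ref{th:main} is infinite. So $X$ contains a strongly minimal set, and Fact \ref{fact:sm} gives a definable indiscernible set. Its parameters can be moved into $M$.
\end{proof}

\begin{cor}
Assume $(\star)$. If every sort of $M^{eq}$ has a definable linear order, then $M$ is distal. In particular, this holds if $\aut(M)$ is extremely amenable.
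\end{cor}
\begin{proof}
By Fact \ref{fact:gs}, an infinite definable indiscernible set cannot be definably ordered. An extremely amenable group fixes a point in the compact space of linear orders on any sort. By $\omega$-categoricity, that order is definable.
\end{proof}

\section{Distal expansions}\label{sec:exp}

In view of Theorem \ref{th:main}, one might try to prove Simon's conjecture by ordering all the indiscernible sets, as is done in the rosy case. We now show that this can create the independence property. NIP theories with no NIP ordered expansion were first found, among $\omega$-stable theories, by Shelah and Simon \cite{SS}.

Fix $k\geq1$. Let $V$ be the set of injective $k$-tuples of natural numbers, and fix $v_0\in V$. The universe of $M_k$ is the set of functions $x\colon\Q\to V$ that equal $v_0$ at all but finitely many points. Let $\lambda(x,y)$ be the least $q$ with $x(q)\neq y(q)$, and put $\lambda(x,x)=\infty$. The relations of $M_k$ are the 4-ary relation $\lambda(x,y)\leq\lambda(x',y')$ and, for $i,j\leq k$,
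\[E_{ij}(x,y):\quad x\neq y\text{ and }x(q)_i=y(q)_j,\text{ where }q=\lambda(x,y).\]

\begin{lemma}
The structure $M_k$ satisfies $(\star)$.
\end{lemma}
\begin{proof}
Let $f\colon A\to A'$ be an isomorphism of non-empty finite substructures, and let $x\notin A$. The map that $f$ induces on the finite values of $\lambda$ extends to some $g\in\aut(\Q,<)$. Choose $a\in A$ with $q=\lambda(x,a)$ maximal, and let $A_0$ be the set of members of $A$ that agree with $a$ below $q$. The equalities between entries of the tuples $b(q)$, $b\in A_0$, are the same as those between entries of the tuples $f(b)(g(q))$. So some $v\in V$ has the same equalities with the latter as $x(q)$ has with the former. Let $x'$ agree with $f(a)$ below $g(q)$, take the value $v$ at $g(q)$, and equal $v_0$ above it. Then $x\mapsto x'$ extends $f$. Hence $M_k$ is homogeneous.

The type of $x$ over $A$ is determined by $a$, the position of $q$ among the values of $\lambda$ on $A$, and the equalities just mentioned. There are polynomially many possibilities, so $M_k$ is NIP.
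\end{proof}

The set $\Q$ of \emph{levels} is interpretable in $M_k$. So is the set of \emph{nodes}, where the node of $x$ at level $q$ is the pair consisting of $q$ and the restriction of $x$ below $q$. Each node $e$ at level $q$ carries an infinite interpretable set $W_e$, a copy of $\mathbb N$, which consists of the entries of $x(q)$ for those $x$ that pass through $e$.

\begin{prop}\label{prop:transitive}
Let $N$ be a sufficiently saturated NIP structure that interprets a model of the theory of $M_k$ over parameters $A$. Then for some node $e$, all injective $k$-tuples from $W_e$ have the same type over $Ae$ in $N$.
\end{prop}
\begin{proof}
Suppose not. By compactness there is a finite set $\Delta$ of formulas over $A$ such that, for each node $e$, two injective $k$-tuples from $W_e$ have different $\Delta$-types over $e$. Fix levels $q_1<\cdots<q_m$. An element can be prescribed any injective $k$-tuple at level $q_j$ without changing it below $q_j$. Making two choices at each of these levels in turn, we find $2^m$ elements $x$ for which the sequences
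\[\bigl(\Delta\text{-type of }x(q_j)\text{ over the node of }x\text{ at }q_j\bigr)_{j\leq m}\]
are distinct. So a fixed finite set of formulas has at least $2^m$ types over $m$ parameters, for every $m$. This contradicts the Sauer--Shelah lemma.
\end{proof}

\begin{cor}
\begin{enumerate}
\item No NIP expansion of $M_2$ defines a linear order on the imaginary sort $\bigcup_eW_e$.
\item If \cite[Conjecture 8.1(2)]{Si} holds, then for every $k$ there are a distal finitely homogeneous structure $N$, a finite set $A$ and an infinite $A$-definable subset of $N^{eq}$ on which $\aut(N/A)$ is $k$-transitive but not highly transitive.
\end{enumerate}
\end{cor}
\begin{proof}
For 1, a linear order would distinguish $(w,w')$ from $(w',w)$ in every $W_e$. For 2, apply Proposition \ref{prop:transitive} to a distal finitely homogeneous structure that interprets $M_k$. By $\omega$-categoricity, the node $e$ can be found in the countable model. By Fact \ref{fact:distal}, $W_e$ is not an indiscernible set.
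\end{proof}

Separation relations and $D$-relations give such sets for $k=3$. We know of none for larger $k$, and their non-existence for any one $k$ would refute the conjecture.

\begin{question}
Let $M$ satisfy $(\star)$, and let $\aut(M)$ act $4$-transitively on an infinite $0$-definable subset of $M^{eq}$. Must that subset be an indiscernible set?
\end{question}

\begin{question}
Does every structure satisfying $(\star)$ have a distal expansion, not necessarily $\omega$-categorical?
\end{question}

\end{document}
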